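\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Formal Homotopy Quantum Field Theories:\\ A Cellular Proof of the Classification by Crossed $\C$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Porter and Turaev classified the formal 2-dimensional Homotopy Quantum Field Theories over a crossed module $\C$ by crossed $\C$-algebras. Their argument rests on the corresponding classification over a group, which has been proved using the Hatcher--Thurston theorem and using Cerf theory. We give a direct proof that needs none of these results. The theory is read off from a labelled cell decomposition, with a vector for each face, a product or coproduct for each edge, and a counit for each vertex. A short calculation shows that the edge operators commute, and invariance then follows by passing to a common subdivision.

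\noindent{\bf A. M. S. Classification:} Primary: 57R56. Secondary: 18G50, 81T45.
\end{abstract}

\tableofcontents

\section{Introduction}

A Homotopy Quantum Field Theory (HQFT), in the sense of Turaev \cite{T}, is a topological field theory whose manifolds and cobordisms carry maps to a fixed background space. The 2-dimensional theories were classified in \cite{T} for an aspherical background, and by Brightwell and Turner \cite{BT} for a simply connected one. Porter and Turaev \cite{PT} brought the two cases together. They replaced the background by a crossed module $\C=(C,P,\partial)$, and maps into it by labellings of cells, and obtained the following result.

\head{Main Theorem}
\emph{For every crossed module $\C$, passing from a theory to its underlying algebra gives a bijection from the isomorphism classes of formal 2-dimensional HQFTs over $\C$ to the isomorphism classes of crossed $\C$-algebras.}

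\medskip

The hard half is the construction of a theory from an algebra. In \cite{PT} the reader is asked to adapt this from the case $C=1$, for which there are two established methods:
\begin{itemize}
\item Turaev \cite{T} cuts a surface into discs, annuli and pairs of pants, and compares two such cuttings by the theorem of Hatcher and Thurston \cite{HT};
\item Moore and Segal \cite{MS} slice it by a Morse function, and compare two slicings by Cerf theory (see \cite{GS} for details, and \cite{J} for a general treatment of ordinary field theories).
\end{itemize}
Both methods need a substantial theorem saying how any two decompositions are related. Cell decompositions are much easier to compare, since drawing two of them together gives a common subdivision. The usual lattice state sums exploit this, but they reach only special theories (see Part III of \cite{T}). We compute \emph{every} theory from a cell decomposition, by the following rule:
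\begin{itemize}
\item each face, labelled $c\in C$, places a vector $\tilde c$ on its boundary circle;
\item each edge performs a saddle on these circles, which multiplies if it merges two of them and comultiplies if it splits one;
\item each vertex, by now surrounded by a circle of its own, applies the counit.
\end{itemize}
The one real calculation is that the saddles commute (Lemma \ref{commute}). We can then always treat the most convenient edges first, so invariance under subdivision and the gluing law take a few lines each. The case $C=1$ is not assumed; it is reproved along with the rest.

Several ingredients have earlier sources. The closest construction is that of Dumitrescu and Mulase \cite{DM}, who, for trivial $\C$, multiply or comultiply as they contract the edges of the dual graph. They show that the outcome is a closed expression depending only on the genus and the number of inputs. Lemma \ref{commute} is, in substance, the calculation made in \cite{MS,GS} when two critical values cross. The homotopies in Lemma \ref{moves} are Whitehead's homotopies of morphisms of crossed modules \cite{W,BHS}, and the passage from a theory to its algebra follows \cite{T,PT}. Our contribution is to combine the commutation lemma with common subdivision, which removes the need for either comparison theorem.

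Section 2 recalls formal maps and reduces their equivalence to three moves. Section 3 recalls formal HQFTs and lists generating cobordisms. Section 4 recalls crossed $\C$-algebras and proves the commutation lemma, and section 5 proves the theorem. Beyond the definitions, the topology used is cellular approximation and the existence of a handle decomposition of a surface.

\section{Crossed modules and formal maps}

\subsection{Formal maps and formal cobordisms}

A \emph{crossed module} $\C=(C,P,\partial)$ is a group homomorphism $\partial:C\to P$, with a left action of $P$ on $C$ by automorphisms, such that $\partial({}^pc)=p\,\partial c\,p^{-1}$ and ${}^{\partial c}c'=cc'c^{-1}$. We fix one, with no finiteness assumptions, and we fix a field $\K$.

\head{Definition}
A \emph{formal $\C$-map} on a CW-complex $X$, with skeleta $X^i$, is a morphism to $\C$ from the crossed module $\pi_2(X,X^1,X^0)\to\pi_1(X^1,X^0)$.

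\medskip

This is the precise form of the definition in \cite[\S2.3]{PT}. Since $\pi_2(X^2,X^1,X^0)$ is the free crossed module on the 2-cells \cite{W,BHS}, it amounts to a label $p_e\in P$ on each oriented edge and a label $c_f\in C$ on each oriented face with a chosen start corner, subject to two conditions. The \emph{boundary condition} says that $\partial c_f$ is the product of the labels round $f$. The \emph{cocycle condition} says that the boundary of each 3-cell has total label $1$.

Every edge path, and every disc bounded by a closed edge path, thus has a label. Paths are composed from left to right. If a path labelled $p$ leads from $q$ to the start of a disc labelled $c$, then the same disc read from $q$ has label ${}^pc$. Formal maps pull back along cellular maps. We call a formal map \emph{flat} if all faces are labelled $1$. In that case the label of a path depends only on its homotopy class, and we call it the \emph{holonomy}.

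A \emph{circuit} $(g_1,\ldots,g_n)$, with $n\ge1$, is an oriented circle with a start vertex and $n$ edges labelled in $P$. A \emph{formal cobordism} $M:S_0\to S_1$ between finite lists of circuits is a compact oriented surface with boundary $-S_0\sqcup S_1$, with a decomposition into polygons and a formal map extending those of the ends. A polygon has one or more sides, and may be glued to itself. We work piecewise linearly, which in these dimensions is no restriction.

\head{Definition}
Two formal cobordisms from $S_0$ to $S_1$ are \emph{equivalent} if, after their surfaces are identified by an orientation preserving homeomorphism fixing the ends, they extend to a formal map on some cell decomposition of $M\times I$ that is constant on $\partial M\times I$. Constant means that $q\times I$ is an edge path labelled $1$, and $e\times I$ is a union of cells with total label $1$, for every vertex $q$ and edge $e$ of $\partial M$.

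\subsection{Three moves}

We use the following moves and their inverses.
\begin{enumerate}[(M1)]
\item \emph{New vertex.} Divide an interior edge in two, factoring its label; or draw an edge, with any label, from a corner to a new vertex inside a face. The faces keep their labels.
\item \emph{New edge.} Divide a face with boundary word $uv$ and label $c$ into faces with words $ud^{-1}$ and $dv$ and labels $c_1$ and $c_2$, where $c_1c_2=c$. Here $u$ or $v$ may be empty, and the boundary condition dictates the label of the new edge $d$.
\item \emph{Change of gauge.} Choose $h_q\in P$ for each vertex, with $h_q=1$ on $\partial M$. Replace the label $p$ of each edge from $q$ to $q'$ by $h_qph_{q'}^{-1}$, and the label $c$ of each face starting at $q$ by ${}^{h_q}c$.
\end{enumerate}

\begin{lemma}\label{moves}
(a) Let $K$ and $K'$ be decompositions of $M$ that agree on $\partial M$. Moves (M1) and (M2) carry any formal map on $K$ to an equivalent one on $K'$. A flat map can be carried to a flat one with the same holonomies between boundary vertices.

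(b) Equivalent formal cobordisms are related by homeomorphisms and moves (M1)--(M3).
\end{lemma}

\head{Proof}
(a) Let $G$ be the union of the two 1-skeleta, with an arc added in any closed component of $M$ where they are disjoint. We reach $G$ from either skeleton by first dividing edges, and then adding the missing edges one at a time, each meeting what is already drawn. Every step has the shape of (M1) or (M2). Labels can always be carried across such a step, in either direction. For a flat map we take $c_1=c_2=1$, and no holonomy changes.

It remains to see that a step from $K_0$ to a subdivision $K_1$ is an equivalence. Give $M\times I$ the cells of $K_0\times I$, with the top subdivided as $K_1$. The projection onto $K_1$ is cellular, and pulling back along it gives the equivalence.

(b) By (a) we may assume that both formal maps are on the same $K$. Let $T$ be the decomposition of $M\times I$ carrying the equivalence. The identity map $K\times I\to T$ is cellular on the boundary of $M\times I$. By cellular approximation \cite[Theorem 4.8]{H}, some cellular map agrees with it there. Pulling back, we may assume that $T=K\times I$.

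Let $h_q$ be the label of $q\times I$, directed downwards, and let $b_e$ be the label of the square $e\times I$, read from the bottom. These are trivial over $\partial M$. By the boundary condition, the top label of an edge $e$ from $q$ to $q'$ is $h_q\,\partial b_e\,p_e\,h_{q'}^{-1}$. By the cocycle condition, the top label of a face starting at $q$ is found by pasting to the bottom face the squares over its sides, and then acting by $h_q$. So the top is obtained from the bottom in two stages. First, for each interior edge $e$ in turn, replace $p_e$ by $\partial b_e\,p_e$ and paste $b_e^{\pm1}$ to the faces on its two sides. Then apply (M3).

Each step of the first stage consists of two moves (M2) and an isotopy. From the face with word $eu$ and label $c$, cut off a bigon $ee'^{-1}$ labelled $b_e^{-1}$, leaving the label $b_ec$. Then erase $e$, which pastes $b_e^{-1}$ to the face on its other side.
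\done

\noindent\textbf{Remark.} Nothing changes if one insists on triangulations. Part (a) triangulates any cobordism with triangulated ends, and cellular approximation transfers an equivalence to any triangulation of $M\times I$ with the prescribed boundary.

\section{Formal HQFTs}

\subsection{The definition}

Lists of circuits and equivalence classes of formal cobordisms form a symmetric monoidal category under gluing and disjoint union. Its identities are the constant cylinders.

\head{Definition}
A \emph{formal HQFT over $\C$} is a symmetric monoidal functor $\tau$ from this category to finite dimensional $\K$-vector spaces. An \emph{isomorphism} of theories is a monoidal natural isomorphism.

\medskip

This is the definition of \cite[\S3.1]{PT}. We have made explicit the convention, used throughout that paper, that equivalent cobordisms have the same value.

\subsection{Basic structure}\label{basic}

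By Lemma \ref{moves}(a), a flat annulus from a circuit to itself is the identity if some arc between the start vertices has holonomy $1$. A flat annulus of this kind from $(g_1,\ldots,g_n)$ to $(g_1\cdots g_n)$ is therefore invertible. Hence the lists of one-edge circuits form an equivalent symmetric monoidal subcategory, and from now on the ends of our cobordisms are such lists.

For $n\geq0$, let
\[
D(c;\,h_1,g_1;\ldots;h_n,g_n):(g_1)\sqcup\cdots\sqcup(g_n)\to(k),\qquad k=\partial c\cdot h_1g_1h_1^{-1}\cdots h_ng_nh_n^{-1},
\]
be a disc with $n$ holes, with disjoint arcs labelled $h_i$ from the outer vertex to the vertices of the holes. It has a single face, labelled $c$, with boundary word
\begin{equation}\label{word}
k\,(h_ng_n^{-1}h_n^{-1})\cdots(h_1g_1^{-1}h_1^{-1}).
\end{equation}
Let $E:(1)\to\emptyset$ be the flat disc, and put $R_g=E\circ D(1;1,g;1,g^{-1})$. Let $U_g:\emptyset\to(g)\sqcup(g^{-1})$ be the flat annulus with a cross arc labelled $1$. Gluing a $U$ to an $R$ along one circle gives a flat annulus with a cross arc of holonomy $1$, which is an identity. We call these the \emph{zigzag relations}. They allow us to turn an incoming circle $(g)$ into an outgoing circle $(g^{-1})$ and back.

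\begin{lemma}\label{generate}
Every formal cobordism is obtained, up to equivalence, from the $D$'s, $E$ and the $U_g$ by composition, disjoint union and permutation of circles.
\end{lemma}

\head{Proof}
A handle decomposition presents the surface as a composite of disjoint unions of discs, annuli and pairs of pants. By Lemma \ref{moves}(a) we may take the cutting circles to be one-edge circuits. By the zigzag relations it suffices to treat a piece with exactly one outgoing circle. By Lemma \ref{moves}(a) again, such a piece is equivalent to some $D$.
\done

The \emph{underlying algebra} of a theory $\tau$ is $L=\bigoplus_{g\in P}L_g$, where $L_g=\tau((g))$, with
\begin{gather*}
xy=\tau D(1;1,g;1,h)(x\otimes y),\qquad \phi_h(x)=\tau D(1;h,g)(x)\qquad(x\in L_g,\ y\in L_h),\\
\tilde c=\tau D(c)(1),\qquad \rho(x,y)=\ep(xy).
\end{gather*}
Here $\ep$ is $\tau(E)$ on $L_1$ and is zero in other degrees.

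\section{Crossed $\C$-algebras}

\subsection{The definition}

\head{Definition}
A \emph{crossed $\C$-algebra} \cite[\S4.4]{PT} is a unital associative $P$-graded algebra $L=\bigoplus L_g$, with each $L_g$ finite dimensional, together with a symmetric bilinear form $\rho$, an action $\phi$ of $P$ by algebra automorphisms, and elements $\tilde c\in L_{\partial c}$ for $c\in C$, such that:
\begin{enumerate}[({A}1)]
\item $\rho(xy,z)=\rho(x,yz)$, and $\rho$ is non-degenerate on $L_g\times L_h$ if $gh=1$ and zero otherwise;
\item $\phi_h$ preserves $\rho$, maps $L_g$ to $L_{hgh^{-1}}$, and is the identity on $L_h$;
\item $yx=\phi_h(x)y$ for $x\in L$ and $y\in L_h$;
\item for $t\in L_{ghg^{-1}h^{-1}}$, the maps $x\mapsto t\phi_h(x)$ on $L_g$ and $x\mapsto\phi_{g^{-1}}(tx)$ on $L_h$ have equal traces;
\item $\tilde1=1$, \ $\widetilde{cc'}=\tilde c\,\tilde c'$ \ and \ $\phi_h(\tilde c)=\widetilde{{}^hc}$.
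\end{enumerate}
An \emph{isomorphism} is a linear bijection preserving all of this structure.

\medskip

Put $\ep(x)=\rho(x,1)$. Then $\ep(xy)=\rho(x,y)=\ep(yx)$ and $\ep\phi_h=\ep$. Let $\omega_g\in L_g\otimes L_{g^{-1}}$ be the sum of the tensors $e_i\otimes e^i$ over a pair of $\rho$-dual bases. We write $\omega_g=\omega_g'\otimes\omega_g''$, suppressing the sum. We have
\begin{equation}\label{omega}
\ep(z\omega'_g)\,\omega''_g=z\quad(z\in L_{g^{-1}}),\qquad(\phi_h\otimes\phi_h)\,\omega_g=\omega_{hgh^{-1}}.
\end{equation}
The two traces in (A4) are $\ep(t\,\phi_h(\omega'_g)\omega''_g)$ and $\ep(t\,\omega'_h\phi_g(\omega''_h))$. By non-degeneracy,
\begin{equation}\label{torus}
\phi_h(\omega'_g)\,\omega''_g=\omega'_h\,\phi_g(\omega''_h).
\end{equation}

\subsection{Saddles}

Fix a crossed $\C$-algebra $L$. For a vertex $a$ of a circuit $\gamma$, let $g_a$ be the product of the labels once round $\gamma$ from $a$. Let $L(\gamma)$ be the space of families $x_a\in L_{g_a}$ such that $x_a=\phi_p(x_b)$ for every edge $a\xrightarrow{p}b$. We call $x_a$ the \emph{reading} at $a$. Since $\phi_g$ is the identity on $L_g$, reading at any one vertex is an isomorphism $L(\gamma)\to L_{g_a}$. For a finite disjoint union $\Gamma$ of circuits, let $L(\Gamma)$ be the tensor product of their spaces.

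Let $s=\{a,a'\}$ be a pair of distinct vertices of $\Gamma$. Form $\Gamma_s$ by redirecting the edge that arrives at $a$ to $a'$, and the edge that arrives at $a'$ to $a$.

\head{Definition}
The \emph{saddle} $\sigma_s:L(\Gamma)\to L(\Gamma_s)$ is the identity on circuits not meeting $s$, and is otherwise as follows.
\begin{itemize}
\item \emph{Merge.} If $a$ and $a'$ lie on different circuits, with readings $x$ and $y$, then the merged circuit has reading $xy$ at $a$.
\item \emph{Split.} If they lie on one circuit $a\xrightarrow{u}a'\xrightarrow{v}a$, where $u$ and $v$ are labels of paths, and the reading at $a$ is $x$, then the two new circuits have reading $\omega'_u\otimes\omega''_ux\in L_u\otimes L_v$ at $a$ and $a'$.
\end{itemize}

This is symmetric in $a$ and $a'$. For a merge with $y\in L_v$, the reading at $a'$ is $\phi_v(xy)=\phi_v(x)y=yx$. For a split, pairing with $z\otimes t\in L_{u^{-1}}\otimes L_{v^{-1}}$ gives $\ep(tzx)$, by (\ref{omega}). With the roles exchanged it gives $\ep(zt\phi_v(x))$, which equals $\ep(zxt)=\ep(tzx)$ by (A3).

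We record four immediate properties.
\begin{enumerate}[(S1)]
\item Inserting or deleting a vertex, with labels factored or multiplied, changes neither $L(\Gamma)$ nor the saddles at other vertices. In particular, a path with label $1$ on which no saddle is to be performed may be ignored.
\item Given $h_a\in P$ for each vertex, replace the label $p$ of each edge from $a$ to $b$ by $h_aph_b^{-1}$, and each reading $x_a$ by $\phi_{h_a}(x_a)$. This commutes with $\sigma_s$ whenever $h$ takes the same value at both points of $s$, because $\phi$ preserves products and $\omega$.
\item A split with $u=1$, followed by $\ep$ on the circuit through $a$, just deletes the path from $a$ to $a'$. Indeed $\ep(\omega_1')\omega_1''x=x$.
\item Let $o\notin s$ be a vertex with reading $y$, and suppose that the path from $o$ to $a$ has label $w$ and avoids $a'$. A merge, with reading $z$ at $a'$, produces $\phi_w(z)y$, read at $o$. A split produces $\omega'_u\otimes\phi_w(\omega''_u)y$, read at $a$ and $o$.
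\end{enumerate}
For (S4), note that the old reading at $a$ is $\phi_w^{-1}(y)$, and that afterwards the path from $o$ arrives at $a'$.

\begin{lemma}\label{commute}
Saddles at disjoint pairs $s=\{a,a'\}$ and $s'=\{b,b'\}$ commute.
\end{lemma}

\head{Proof}
Both orders produce the same circuits. If no circuit meets both pairs, the saddles act on different tensor factors. Otherwise there are three cases.

\smallskip
\emph{Case 1: exactly one circuit meets both pairs, and they do not alternate on it.} Insert a vertex $o$ from which the points of $s$ on this circuit come before those of $s'$. Let $y$ be the reading at $o$, and let the paths to the first point of each pair have labels $w$ and $ww'$. By (S4), $\sigma_s$ multiplies $y$ on the left by $\phi_w(z)$, where $z$ has some degree $d$; for a split, $z=\omega''_u$ and $d=u^{-1}$. In either event it changes the label $ww'$ to $wdw'$. Similarly $\sigma_{s'}$ involves an element $z'$, and it does not change $w$. Any circuits split off receive the same factors in both orders. At $o$ the two orders give
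\[
\phi_{wdw'}(z')\,\phi_w(z)\,y\qquad\text{and}\qquad\phi_w(z)\,\phi_{ww'}(z')\,y.
\]
These are equal, since $z\,\phi_{w'}(z')=\phi_{dw'}(z')\,z$ by (A3).

\smallskip
\emph{Case 2: two circuits meet both pairs.} Write them as $a\xrightarrow{u}b\xrightarrow{v}a$ and $a'\xrightarrow{u'}b'\xrightarrow{v'}a'$, with readings $x$ at $a$ and $y$ at $a'$. Performing $s$ first gives $\omega'_{vu'}\otimes\phi_u(\omega''_{vu'})xy$, read at $b$ and $a$. Its pairing with $z\otimes t\in L_{(vu')^{-1}}\otimes L_{(uv')^{-1}}$ is $\ep(t\,\phi_u(z)\,xy)$. By symmetry, the other order gives
\[
\ep\big(z\,\phi_v(t)\,\phi_v(x)\,\phi_{v'}(y)\big)=\ep\big(\phi_u(z)\,\phi_{uv}(t)\,x\,\phi_{uv'}(y)\big)=\ep\big(\phi_u(z)\,xyt\big),
\]
which is the same. Here we applied $\phi_u$ inside $\ep$, used $\phi_{uv}(x)=x$, and then used (A3) twice, as $\phi_{uv}(t)x=xt$ and $t\phi_{uv'}(y)=yt$.

\smallskip
\emph{Case 3: the pairs alternate on one circuit.} Write it as $a\xrightarrow{u}b\xrightarrow{v}a'\xrightarrow{w}b'\to a$, with reading $y$ at $a$. Each order is a split followed by a merge. Read at $a'$, the results are
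\[
\phi_{wv}(\omega'_{uv})\,\omega''_{uv}\,y\quad(s\text{ first}),\qquad\phi_w(\omega'_{vw})\,\phi_u(\omega''_{vw})\,y\quad(s'\text{ first}).
\]
Put $g=uv$ and $h=wv$. The first result is $\phi_h(\omega'_g)\omega''_g\,y$. Since $\omega_{vw}=(\phi_v\otimes\phi_v)\omega_h$ and $\phi_h$ fixes $L_h$, the second is $\omega'_h\phi_g(\omega''_h)\,y$. They agree by (\ref{torus}).
\done

\section{A classification of formal $\C$-HQFTs}

\subsection{Main Theorem}

We prove the Main Theorem in the following explicit form.

\begin{theorem}\label{main}
(a) Every crossed $\C$-algebra $L$ is the underlying algebra of a formal HQFT $\tau_L$, given by formula (\ref{formula}) below.

(b) The underlying algebra of every formal HQFT is a crossed $\C$-algebra.

(c) Two formal HQFTs are isomorphic if and only if their underlying algebras are isomorphic.
\end{theorem}

\subsection{The theory attached to an algebra}

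Set $\tau_L(S)=L(S)$. Given $M:S_0\to S_1$, orient the faces as $M$ is oriented, and let $\Gamma$ be the disjoint union of $S_0$ and the boundary circuits of the faces. The elements $\tilde c_f$, for the different choices of start corner of $f$, are the readings of a single vector of $L(\partial f)$, by (A5). We denote this vector by $\tilde c_f$ too.

Every edge $e$ not in $S_1$ occurs twice in $\Gamma$, once in each direction. Give $e$ a midpoint, factoring its label in any way, and let $\sigma_e$ be the saddle at the two copies of the midpoint. These pairs are disjoint, so by Lemma \ref{commute} the $\sigma_e$ can be performed in any order.

After $\sigma_e$, a circuit that used to run along $e$ turns back at the midpoint. It thus makes a \emph{detour}, with label $1$, from one corner at an endpoint of $e$ to the next corner at that vertex. (At a vertex of $S_0$, the circuit in $S_0$ supplies the missing corner.) After all the saddles we therefore have one circuit made of detours round each vertex $q\notin S_1$, with space $L_1$, and a copy of $S_1$ with detours inserted, with space $L(S_1)$. Let $\ep_q$ denote $\ep$ applied to the circuit round $q$, and define
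\begin{equation}\label{formula}
\fbox{\quad$\displaystyle\tau_L(M)(x)=\Big(\prod_{q\notin S_1}\ep_q\Big)\Big(\prod_{e\not\subset S_1}\sigma_e\Big)\Big(x\otimes\bigotimes_f\tilde c_f\Big).$\quad}
\end{equation}
By (S2), applied at the midpoints, this does not depend on how the labels were factored. Each $\ep_q$ may be applied as soon as its circuit has appeared, since no later saddle touches that circuit.

\subsection{Proof of Main Theorem}

\head{Proof of Theorem \ref{main}(a)}
\emph{Invariance.} The formula is unchanged by homeomorphisms, so by Lemma \ref{moves}(b) we need only check the three moves.

For (M1), suppose first that the new vertex $q$ is the free end of a new edge. The two copies of its midpoint are joined by a path with label $1$ through $q$, so its saddle cancels against $\ep_q$ by (S3). If instead $q$ divides an edge into $e_1$ and $e_2$, perform $\sigma_{e_1}$ first; it serves as the saddle of the undivided edge. The two copies of the midpoint of $e_2$ are then joined by a path with label $1$, and $\sigma_{e_2}$ cancels against $\ep_q$ in the same way.

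For (M2), give the first half of $d$ the label $1$, and perform $\sigma_d$ first. It merges the two new boundary circuits into the old one, with detours, and merges their vectors into $\tilde c_1\tilde c_2=\tilde c$. The rest of the calculation is that for the undivided face.

For (M3), use (S2), together with $\phi_h(\tilde c)=\widetilde{{}^hc}$ and $\ep\phi_h=\ep$.

\smallskip
\emph{Gluing.} Let $M:S_0\to S_1$ and $M':S_1\to S_2$. In the formula for the composite, first treat the edges and vertices of $M$ that are not in $S_1$. This leaves $S_1$, with detours, carrying $\tau_L(M)(x)$, and leaves the faces of $M'$ untouched. What remains is the formula for $\tau_L(M')$. Disjoint unions plainly go to tensor products, and reordering the ends permutes the factors.

\smallskip
\emph{Basic values.} We claim that $\tau_L(E)=\ep$, and that $D=D(c;h_1,g_1;\ldots;h_n,g_n)$ has the value
\begin{equation}\label{planar}
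x_1\otimes\cdots\otimes x_n\longmapsto\tilde c\,\phi_{h_1}(x_1)\cdots\phi_{h_n}(x_n).
\end{equation}
For $E$, the formula merges $x$ with $\tilde1=1$ and applies $\ep$. For $D$, give the second half of each incoming edge the label $1$, read the face (\ref{word}) at its start, and merge in $x_n,\ldots,x_1$ in that order. By (S4), the merge of $x_i$ multiplies on the left by $\phi_{kh_i}(x_i)$, and it turns the corresponding bracket of (\ref{word}) into a path with label $1$. The saddles on the arcs then cancel against the counits at the holes, by (S3). The result is $\phi_k(X)\tilde c$, where $X=\phi_{h_1}(x_1)\cdots\phi_{h_n}(x_n)$ has degree $(\partial c)^{-1}k$. By (A2) and (A3), this equals $\phi_{\partial c}(X)\tilde c=\tilde cX$.

In particular the identity cobordism $D(1;1,g)$ goes to the identity. So $\tau_L$ is a formal HQFT, and (\ref{planar}) and $\tau_L(E)=\ep$ show that its underlying algebra is $L$.
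\done

\head{Proof of Theorem \ref{main}(b)}
Let $\tau$ be a theory. We use Lemma \ref{moves}(a) repeatedly to redraw the arcs on a flat cobordism, the new labels being holonomies.

\smallskip
\emph{Products and the action.} Gluing $D(1;h'_1,g'_1;\ldots;h'_m,g'_m)$, with $m\geq0$, into the $i$th hole of a flat $D$ replaces the entry $h_i,g_i$ by the list $h_ih'_1,g'_1;\ldots;h_ih'_m,g'_m$. To see this, draw the new arcs along the old ones. It follows that $L$ is associative with unit $\tilde1$, that $\phi$ is an action by algebra automorphisms, and that $\tau(D)$ is given by (\ref{planar}) when $c=1$.

\smallskip
\emph{The elements $\tilde c$.} Fill the first hole of $D(c;h_1,\partial c';h_2,g_2;\ldots)$ with $D(c')$, and erase its circle and its arc by (M2) and (M1). The result is $D(c\cdot{}^{h_1}c';h_2,g_2;\ldots)$. Taking $c=1$ and $h_1=1$ proves (\ref{planar}) for all $D$. Applying the same rule to $D(1;h,\partial c')$ and to $D(c;1,\partial c')$ gives (A5).

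\smallskip
\emph{Twists.} In $D(1;1,g)$, redraw the arc to wind once round the annulus. This gives $D(1;g,g)$, so $\phi_g$ is the identity on $L_g$. In $D(1;1,h;1,g)$, redraw the second arc to pass on the other side of the first hole. This gives $D(1;h,g;1,h)$ with its inputs interchanged, which is (A3).

\smallskip
\emph{The form.} The flat disc $E\circ D(1;h,1)$ is equivalent to $E$, so $\phi_h$ preserves $\ep$ and $\rho$. For $x\in L_{h^{-1}}$ and $y\in L_h$ we have $yx=\phi_h(x)y=xy$, so $\rho$ is symmetric. Associativity gives $\rho(xy,z)=\rho(x,yz)$. The zigzag relations show that $\rho$ is non-degenerate on $L_g\times L_{g^{-1}}$ and that $\tau(U_g)(1)=\omega_g$. This completes (A1) and (A2).

\smallskip
\emph{Traces.} Take a square with word $\alpha\beta\alpha^{-1}\beta^{-1}$, where $\alpha$ is labelled $g$ and $\beta$ is labelled $h$. Make an incoming hole in it, labelled $k=ghg^{-1}h^{-1}$, and join the initial corner to the hole by an arc labelled $1$. This defines a flat one-holed torus $T:(k)\to\emptyset$. Cutting $T$ along $\alpha$ gives $D(1;1,k;h,g)$, as one sees from (\ref{word}). If instead we redraw the arc from the corner at the end of $\alpha$, its label becomes $g^{-1}$, and cutting along $\beta$ gives $D(1;g^{-1},k;g^{-1},h)$. In each case $T$ is recovered by joining the output to the second input with a $U$ and an $R$, which takes the trace. By (\ref{planar}), both traces in (A4) equal $\tau(T)(t)$.
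\done

\head{Proof of Theorem \ref{main}(c)}
An isomorphism of theories preserves the underlying algebras, since their operations are values on cobordisms. Conversely, let $\theta$ be an isomorphism between the algebras of $\tau$ and $\tau'$. Its tensor powers give isomorphisms $\tau(S)\to\tau'(S)$ compatible with disjoint unions and permutations. By the proof of (b), the values of any theory on $D$, $E$ and $U_g$ are (\ref{planar}), $\ep$ and $\omega_g$, and $\theta$ preserves all of these. By Lemma \ref{generate}, these isomorphisms commute with every formal cobordism, so they form an isomorphism $\tau\cong\tau'$.
\done

By (b) and (c), passing to the underlying algebra is well defined and injective on isomorphism classes, and by (a) it is surjective. This proves the Main Theorem.

\begin{thebibliography}{99}
\bibitem{BT} M. Brightwell and P. Turner, \emph{Representations of the homotopy surface category of a simply connected space}, J. Knot Theory Ramifications 9 (2000), 855--864.
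\bibitem{BHS} R. Brown, P. J. Higgins and R. Sivera, \emph{Nonabelian Algebraic Topology}, EMS Tracts in Mathematics 15, 2011.
\bibitem{DM} O. Dumitrescu and M. Mulase, \emph{Edge contraction on dual ribbon graphs and 2D TQFT}, arXiv:1508.05922.
\bibitem{GS} A. Gonz\'alez and C. Segovia, \emph{Equivariant topological quantum field theory in dimension 2}, arXiv:1307.2858.
\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.
\bibitem{J} A. Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol. 9 (2018), 229--321.
\bibitem{MS} G. W. Moore and G. Segal, \emph{D-branes and K-theory in 2D topological field theory}, arXiv:hep-th/0609042.
\bibitem{PT} T. Porter and V. Turaev, \emph{Formal homotopy quantum field theories, I: Formal maps and crossed $\C$-algebras}, J. Homotopy Relat. Struct. 3 (2008), 113--159; arXiv:math/0512032.
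\bibitem{T} V. Turaev, \emph{Homotopy field theory in dimension 2 and group-algebras}, arXiv:math/9910010.
\bibitem{W} J. H. C. Whitehead, \emph{Combinatorial homotopy II}, Bull. Amer. Math. Soc. 55 (1949), 453--496.
\end{thebibliography}

\end{document}
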